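\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Ll}{\boldsymbol\Lambda}
\newcommand{\Sl}{\mathbf S}
\newcommand{\K}{\mathbf K}
\newcommand{\at}{\mathbf t}
\newcommand{\ah}{\mathbf h}
\newcommand{\st}{\boldsymbol t}
\newcommand{\sh}{\boldsymbol h}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\term}[1]{\textbf{\boldmath #1}}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{intromain}{Theorem~\ref{main}$'$}
\newtheorem*{introcartan}{Theorem~\ref{cartan}$'$}
\numberwithin{equation}{section}

\title[Koszul duality for tori]
  {Koszul duality for tori\\via projective modules and divided powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

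\begin{document}

\begin{abstract}
  Franz has shown that for a torus~$T$ and any coefficient ring,
  the singular chain functor carries the Borel construction and
  the pull back of the universal $T$-bundle to the two Koszul functors.
  We give a short proof that retains the direct comparison maps,
  the Gugenheim--May differential and the product in the singular Cartan model.
  It rests on two observations: the chains on a free $T$-space are
  projective as a graded $H_*(T)$-module, and divided powers map
  the Koszul complex to the chains on~$ET$.
  No identities for cup$_1$~products, no spectral sequences
  and no perturbation theory are needed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Consider a torus~$T$ of rank~$r$, with homology algebra~$\Ll=H(T)$, and let
$\Sl=H(BT)$ be the homology coalgebra of its classifying space.
If $T$ acts on a manifold~$X$, then the real equivariant cohomology of~$X$
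is computed by Cartan's complex~$\Sl^*\otimes\Omega^*(X)^T$.
Goresky, Kottwitz and MacPherson~\cite{GKM} recognised this complex as the
Koszul dual of the $\Ll$-module of invariant forms.
Allday and Puppe~\cite{AP} then matched the two Koszul
functors $\at$~and~$\ah$ with the topological constructions
\[
  \st X=ET\times_T X
  \qquad\text{and}\qquad
  \sh Y=Y\times_{BT}ET,
\]
which turn $T$-spaces into spaces over~$BT$ and vice versa.

Franz~\cite{F03} extended this picture to all spaces and to all
commutative coefficient rings~$R$.
The normalised chains~$C(X)$ on a $T$-space form a $\Ll$-module.
The chains on a space~$Y$ over~$BT$ form an $\Sl$-comodule only up to homotopy;
this `weak' structure is given by a twisting cochain~$t\colon C(BT)\to\Ll$
due to Gugenheim and May~\cite{GM}.
The main theorem of~\cite{F03}, which we reprove here, reads as follows.

\begin{intromain}
  For every $T$-space~$X$ and every space~$Y$ over~$BT$ there are
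  natural quasi-isomorphisms
  \[
    \Psi_X\colon\at C(X)\to C(\st X)
    \qquad\text{and}\qquad
    \Phi_Y\colon C(\sh Y)\to\ah C(Y).
  \]
  The first is a morphism of coalgebras and a strict morphism of
  weak $\Sl$-comodules, and the second is a morphism of $\Ll$-modules.
\end{intromain}

Dualising the first map gives the singular Cartan model.

\begin{introcartan}
  The map~$\Psi_X^*\colon C^*(ET\times_T X)\to\Sl^*\otimes C^*(X)$
  is a quasi-isomorphism of algebras, where the target carries the
  Cartan differential and the componentwise product.
\end{introcartan}

In~\cite{F03} the two transformations are derived from maps
\[
  f\colon\K\to C(ET)
  \qquad\text{and}\qquad
  \phi\colon C(ET)\to\Ll,
\]
where $\K$ is the Koszul complex. We keep this framework.
The work lies in producing $f$~and~$\phi$.
There $f$ is defined by a recursion involving the cone operator of~$ET$,
which is still used in~\cite[Sec.~5]{F21}, and $\phi$ by a double recursion
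of cup and cup$_1$~products. Checking the properties of~$\phi$ requires
the Hirsch formula, the equivariance of the Steenrod map and
computations deferred to Franz's thesis.
The Leray--Serre spectral sequence finishes the proof.
A second proof~\cite{F06} covers all groups with exterior homology.
It draws on Moore's theorem~\cite{Moore} and on the extended functoriality of
Gugenheim--Munkholm~\cite{GMu}, and it deduces the second half of the theorem
from the first by Koszul duality, which yields a zigzag in place of~$\Phi$.
Huebschmann~\cite{H} reaches related results through homological
perturbation theory and the twisted Eilenberg--Zilber theorem.

\medbreak

Our proof has three steps.
First, the chains on a free $T$-space are projective as a graded $\Ll$-module,
because cap products with suitable $1$-cochains satisfy the Clifford relations
with the generators of~$\Ll$.
Second, $f$ is simply the multiplicative extension of its values
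in degrees $1$~and~$2$, so that its properties can be checked on generators.
By the first step it is a $\Ll$-linear homotopy equivalence.
Third, we do not write down~$\phi$, but obtain it by transporting
the projection~$\K\to\Ll$ along this equivalence.
For this we need only that $t$ restricts to the canonical twisting cochain
on~$\Sl$, and for the Gugenheim--May cochain this follows by counting degrees.
An induction over skeletons shows that $\Psi$~and~$\Phi$ are quasi-isomorphisms.

Several ingredients have a history.
Divided powers in the chains on a commutative group go back to
Cartan~\cite{Cartan}; Franz used them in~\cite{Ftoric} to compare different
$\Ll$-actions. Lemma~\ref{clifford} is a variant of the structure theorem
for Hopf modules, and of the splitting of forms on a principal bundle
by a connection, cf.~\cite{GS}.
Proposition~\ref{moore} is a form of Moore's theorem, which is applied to~$\Psi$
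in the same way in~\cite{F06}. That paper also contains the idea of deriving
a twisting cochain from the map~$\Sl\to C(BT)$.
All these statements are proved below.
What we believe to be new are the closed formula for~$f$, the degree count
and the construction of~$\phi$ from projectivity.
We do not treat the supplements to the main theorem given in~\cite{F03},
such as the extension to intersection homology and naturality in~$T$.

Section~\ref{algebra} fixes the algebraic notation and contains two lemmas
on $\Ll$-modules, which are applied to free actions in Section~\ref{simplicial}.
The main theorem is proved in Section~\ref{comparing}
and dualised in Section~\ref{cohomology}.

\section{Algebraic Koszul duality}\label{algebra}

\subsection{Notation and terminology}

We work over a commutative ring~$R$ with unit and follow the sign conventions
of~\cite{F03}. In particular, differentials lower degrees,
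and $d(g)=dg-(-1)^{|g|}gd$ for a map~$g$ between complexes.
(Co)algebras and (co)modules are differential graded. Their structure maps
are written $\mu$~and~$\Delta$, and augmentations~$\epsilon$.

Let $\Ll$ be the exterior Hopf algebra on primitive
generators~$x_1,\dots,x_r$ of degree~$1$, with its monomial
basis~$x_\pi$, $\pi\subset\{1,\dots,r\}$.
Let $\Sl$ be the coalgebra with zero differential and
basis~$y^{[\alpha]}$, $\alpha\in\N^r$, where $y^{[\alpha]}$ has
degree~$2|\alpha|=2(\alpha_1+\dots+\alpha_r)$ and
\[
  \Delta y^{[\alpha]}=\sum_{\beta+\gamma=\alpha}y^{[\beta]}\otimes y^{[\gamma]}.
\]
We write $1=y^{[0]}$ and $y_i=y^{[e_i]}$ for the $i$-th unit vector~$e_i$.
The dual~$\Sl^*$ is the polynomial algebra on the
elements~$\xi_i$ dual to the~$y_i$.

\subsection{Twisting cochains and Koszul functors}\label{twisting}

Let $C$ be a coalgebra. For maps $t\colon C\to\Ll$ and $g\colon M\to\Ll$,
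where $M$ is $C$ or any left $C$-comodule, put $t\cup g=\mu(t\otimes g)\Delta$.
A \term{twisting cochain} is a map~$t\colon C\to\Ll$ of degree~$-1$ with
$d(t)+t\cup t=0$ and $\epsilon t=0$.
The canonical example~$u\colon\Sl\to\Ll$ sends $y_i$ to~$x_i$
and all other basis elements to~$0$.
For a right $C$-comodule~$M$ and a left $\Ll$-module~$N$,
we write $M\otimes_t N$ for $M\otimes N$ with the differential
\[
  d_t=d\otimes1+1\otimes d+(1\otimes\mu)(1\otimes t\otimes1)(\Delta\otimes1).
\]

A triple~$(C,M,t)$ as above is a \term{weak $\Sl$-comodule}.
A right $\Sl$-comodule~$M$ is identified with~$(\Sl,M,u)$.
The \term{Koszul functors} are
\[
  \at N=\Sl\otimes_u N
  \qquad\text{and}\qquad
  \ah M=M\otimes_t\Ll.
\]
The former is a right $\Sl$-comodule through its cocommutative first factor,
and the latter is a right $\Ll$-module.
A chain map~$g\colon M\to M'$ is a \term{strict morphism}
from~$(C,M,t)$ to~$(C',M',t')$ if $g\otimes1\colon\ah M\to\ah M'$ is
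a chain map. By the formula for~$d_t$, this holds if $g$ is equivariant
with respect to a morphism of coalgebras~$\psi\colon C\to C'$ with~$t'\psi=t$.

The \term{Koszul complex}~$\K=\Sl\otimes_u\Ll$ is a right $\Ll$-module
and, componentwise, a coalgebra. Its differential is
\[
  d(y^{[\alpha]}\otimes a)=\sum_{\alpha_i>0}y^{[\alpha-e_i]}\otimes x_i a.
\]
Its homology is~$R$, generated by~$1$. This is evident for~$r=1$,
and the general case is a tensor power of this one.

\subsection{Quasi-free modules}

We call a right $\Ll$-module \term{quasi-free} if it is bounded below and,
after forgetting the differential, of the form~$V\otimes\Ll$ for a projective
graded $R$-module~$V$. An example is~$\K$.

\begin{lemma}\label{clifford}
  Let $M$ be a right $\Ll$-module, bounded below and projective over~$R$.
  Assume that there are $R$-linear maps~$h_1,\dots,h_r\colon M\to M$
  of degree~$-1$ such that
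  \begin{equation}\label{relations}
    h_i(mx_j)+h_i(m)x_j=\delta_{ij}\,m
  \end{equation}
  for all $m$,~$i$ and~$j$. Then $M$ is quasi-free.
\end{lemma}

\begin{proof}
  We forget the differential and use induction on~$r$, the case~$r=0$
  being trivial. Put $M'=Mx_r$.
  By~\eqref{relations}, the surjection~$M\to M'$, $m\mapsto mx_r$
  has kernel~$M'$, and $h_r$ is a section of it.
  Thus $M=h_r(M')\oplus M'$, and $x_r$ maps the first summand
  isomorphically onto the second.
  The summand~$M'$ is projective over~$R$ and stable under $x_i$~and~$h_i$
  for~$i<r$. By induction it is of the
  form~$V\otimes\bigwedge(x_1,\dots,x_{r-1})$.
  As $h_r$ anticommutes with~$x_1,\dots,x_{r-1}$,
  we get $M=h_r(V)\otimes\Ll$.
\end{proof}

\begin{lemma}\label{whitehead}
  A quasi-isomorphism of quasi-free $\Ll$-modules is a $\Ll$-linear
  homotopy equivalence.
\end{lemma}

\begin{proof}
  The mapping cone is acyclic and quasi-free, say equal to~$V\otimes\Ll$,
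  and it suffices to contract it.
  Suppose that a $\Ll$-linear map~$s$ with~$ds+sd=1$ has been defined
  on the subcomplex~$V_{<n}\otimes\Ll$, which contains~$dV_n$.
  Then $1-sd$ maps $V_n$ to cycles, hence to boundaries.
  Since $V_n$ is projective, we can define $s$ on~$V_n$ such that $ds=1-sd$.
  Now extend $\Ll$-linearly.
\end{proof}

For~$r=0$ this is the familiar statement about bounded below
complexes of projective $R$-modules.

\section{Simplicial constructions}\label{simplicial}

\subsection{The Eilenberg--Mac\,Lane maps}

Spaces are simplicial sets and groups are simplicial groups;
topological ones enter through their singular simplices.
The normalised chain complex~$C(X)$ is a coalgebra with the
Alexander--Whitney diagonal.
A map~$p\colon Y\to B$ makes $C(Y)$ a right $C(B)$-comodule
via~$(1\otimes p_*)\Delta$ and a left one via~$(p_*\otimes1)\Delta$.

We use the following classical facts about the shuffle
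map~$\nabla\colon C(X)\otimes C(Y)\to C(X\times Y)$.
It is natural, associative and commutative, it is a homotopy
equivalence~\cite{EML}, and it is a morphism of coalgebras~\cite[(17.6)]{EM}.
Consequently, $C(G)$ is a bialgebra for any group~$G$,
and it is graded commutative if $G$ is commutative.
The chains on a $G$-space are a $C(G)$-module with equivariant diagonal,
and $C(G)$ acts through~$\epsilon$ if $G$ acts trivially.

\subsection{Tori and universal bundles}\label{tori}

As in~\cite{F03}, a \term{circle} is a group that contains
the simplicial circle~$B\Z$ as a quasi-isomorphic subgroup.
This covers $S^1$~and~$\mathbf C^*$.
Our \term{torus}~$T$ is a product of $r$~circles,
and $T^0=(B\Z)^r\subset T$.
For~$\sigma\subset\{1,\dots,r\}$ let $T_\sigma\subset T$ be the product
of the circles indexed by~$\sigma$.

Choose a generating loop~$\ell_i=\pm1\in\Z=(B\Z)_1$ in each factor of~$T^0$.
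The~$\ell_i$ are primitive cycles in the graded commutative and
torsion-free ring~$C(T^0;\Z)$. They therefore anticommute and square to zero,
so that $x_i\mapsto\ell_i$ defines a morphism of bialgebras~$\Ll\to C(T)$.
It is a quasi-isomorphism for~$r=1$, hence for all~$r$ by the K\"unneth theorem.
Through this map the chains on any $T$-space are a $\Ll$-module.

Let $p\colon EG\to BG=EG/G$ be the $W$-construction of a group~$G$
\cite[\S21]{May}, in the mirrored form of~\cite{F03} in which the last face map
is the twisted one. Only the following standard properties matter.
The space~$EG$ is contractible with base point~$e_0$.
Its $n$-simplices are $G_0\times\dots\times G_n$, and $G$ acts freely
from the right on the last coordinate.
The functor~$E$ preserves products.
If $G$ is commutative, then $EG$ is a commutative group
under componentwise multiplication, and $G$ acts as the subgroup~$e_0G$.
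Finally, for a loop~$\ell$ at~$1\in G$, the $2$-simplex~$(1,\ell,1)$ has
last face~$e_0\ell$, and its other two faces are degenerate.

The \term{simplicial Koszul functors} send a left $T$-space~$X$ to
the space~$\st X=ET\times_T X$ over~$BT$, and a space~$Y$ over~$BT$ to
the free right $T$-space~$\sh Y=Y\times_{BT}ET$, whose quotient is~$Y$.

\subsection{Free actions}\label{free}

In this subsection $P$ is a free right $T$-space, that is,
each~$T_n$ acts freely on~$P_n$.

\begin{proposition}\label{quasifree}
  The $\Ll$-module~$C(P,Q)$ is quasi-free
  for any $T$-stable subspace~$Q\subset P$.
\end{proposition}

\begin{proof}
  Since the action is free, the edges~$v\ell_j$, where $v$ is a vertex of~$P$
  and~$1\le j\le r$, are non-degenerate and pairwise distinct.
  So there are $1$-cochains~$\chi_i$ on~$P$ with $\chi_i(v\ell_j)=\delta_{ij}$
  for all $v$~and~$j$.
  Write $\Delta c=\sum c'\otimes c''$ and set
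  $h_i(c)=\sum\chi_i(c'')\,c'$, without signs.
  The diagonal is equivariant and $x_j$ is primitive, whence
  \[
    \Delta(cx_j)=\sum c'\otimes c''x_j+\sum(-1)^{|c''|}\,c'x_j\otimes c''.
  \]
  Evaluate $\chi_i$ on the second factor. The first sum gives~$\delta_{ij}\,c$
  and the second gives~$-h_i(c)x_j$, which proves~\eqref{relations}.
  The~$h_i$ preserve~$C(Q)$, so Lemma~\ref{clifford} applies to~$C(P,Q)$.
\end{proof}

Let $Y=P/T$, and let $P^n\subset P$ be the preimage of the $n$-skeleton~$Y^n$,
with~$P^{-1}=\emptyset$.
Choose a lift~$\tilde z\in P_n$ of each non-degenerate $n$-simplex~$z$ of~$Y$,
and regard $C_n(Y)$ as a complex concentrated in degree~$n$.
For a left $T$-space~$X$, let $q\colon P\times X\to P\times_T X$
be the quotient map.

\begin{lemma}\label{cells}
  The following maps are quasi-isomorphisms:
  \begin{align*}
    j_X\colon C_n(Y)\otimes C(X) &\to C(P^n\times_T X,\,P^{n-1}\times_T X),
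      & z\otimes c &\mapsto q_*\nabla(\tilde z\otimes c), \\
    j\colon C_n(Y)\otimes\Ll &\to C(P^n,P^{n-1}),
      & z\otimes a &\mapsto \tilde z\,a.
  \end{align*}
\end{lemma}

\begin{proof}
  Each simplex of~$Y^n$ not in~$Y^{n-1}$ is of the form~$\theta^*z$ for a unique
  non-degenerate $n$-simplex~$z$ and a unique monotone surjection~$\theta$.
  By freeness, the simplices of~$P\times_T X$ above it are uniquely
  of the form~$q(\theta^*\tilde z,x)$.
  The target of~$j_X$ is therefore the direct sum over all~$z$ of copies
  of~$C(\Delta^n\times X,\partial\Delta^n\times X)$, and $j_X$ is
  the sum of the shuffle maps from~$C(\Delta^n,\partial\Delta^n)\otimes C(X)$.
  These are quasi-isomorphisms by the five lemma.
  The map~$j$ is the composition of~$j_T$ with the quasi-isomorphism
  induced by~$\Ll\to C(T)$.
\end{proof}

Since $\nabla$ is associative, $q_*\nabla$ descends to a chain map
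\[
  \kappa\colon C(P)\otimes_{\Ll}C(X)\to C(P\times_T X).
\]

\begin{proposition}\label{moore}
  The map~$\kappa$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
  By Proposition~\ref{quasifree}, the inclusions~$C(P^{n-1})\subset C(P^n)$
  split as maps of graded $\Ll$-modules.
  Hence the complexes~$C(P^n)\otimes_{\Ll}C(X)$ filter the source of~$\kappa$,
  with subquotients~$C(P^n,P^{n-1})\otimes_{\Ll}C(X)$.
  Filter the target by the~$C(P^n\times_T X)$.
  The induced map~$\kappa_n$ of subquotients satisfies
  $\kappa_n\circ(j\otimes_{\Ll}1)=j_X$.
  Now $j$ is a $\Ll$-linear homotopy equivalence by Lemmas
  \ref{cells}~and~\ref{whitehead}, so $j\otimes_{\Ll}1$ is a quasi-isomorphism.
  As $j_X$ is one too, so is~$\kappa_n$.
  Apply the five lemma inductively and pass to the direct limit.
\end{proof}

\section{Comparing the functors}\label{comparing}

\subsection{Divided powers}

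The ring~$A=C(ET^0;\Z)$ is a graded commutative, torsion-free bialgebra
containing the~$\ell_i$. The $2$-simplices~$b_i=(1,\ell_i,1)$ satisfy
\begin{equation}\label{generators}
  db_i=\ell_i
  \qquad\text{and}\qquad
  \Delta b_i=b_i\otimes1+1\otimes b_i
\end{equation}
because their faces $\partial_0b_i$~and~$\partial_1b_i$ are degenerate.

The power~$b_i^k$ is divisible by~$k!$ in~$A$.
Indeed, by the shuffle formula it is a signed sum
over the ordered partitions of~$\{0,\dots,2k-1\}$ into $k$~pairs.
Each summand is a product in~$ET^0$ of $k$~degeneracies of~$b_i$,
one determined by each pair.
The symmetric group permutes the pairs freely.
This changes neither the product, as $ET^0$ is commutative,
nor the sign, as pairs have even size.
Hence the formula
\begin{equation}\label{def-f}
  f\colon\K\to C(ET),
  \qquad
  y^{[\alpha]}\otimes a\mapsto
    \frac{b_1^{\alpha_1}}{\alpha_1!}\cdots\frac{b_r^{\alpha_r}}{\alpha_r!}\cdot a
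\end{equation}
makes sense over~$\Z$, and over any~$R$ by extension of scalars.

\begin{proposition}\label{prop-f}
  The map~$f$ is a morphism of coalgebras and a $\Ll$-linear
  homotopy equivalence.
\end{proposition}

\begin{proof}
  It is $\Ll$-linear by definition.
  Compatibility with differentials and diagonals may be checked over~$\Z$,
  hence over~$\Q$. There $\K$ is the free graded commutative bialgebra
  on primitive generators $x_i$~and~$y_i$ with~$dy_i=x_i$,
  and $y^{[\alpha]}=\prod_i y_i^{\alpha_i}/\alpha_i!$.
  Moreover, $f$ is the algebra map to~$A\otimes\Q$ given by
  $x_i\mapsto\ell_i$ and~$y_i\mapsto b_i$.
  So it is enough to look at the generators, where~\eqref{generators} applies.

  For any~$R$, both $\K$~and~$C(ET)$ have homology~$R$, and $f(1)=e_0$.
  Thus $f$ is a quasi-isomorphism, and we conclude by
  Proposition~\ref{quasifree} and Lemma~\ref{whitehead}.
\end{proof}

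\subsection{The first natural transformation}

For a left $T$-space~$X$ we define $\Psi_X$ as the composition
\[
  \at C(X)=\K\otimes_{\Ll}C(X)
  \xrightarrow{\;f\otimes1\;}C(ET)\otimes_{\Ll}C(X)
  \xrightarrow{\;\kappa\;}C(\st X).
\]
It is natural in~$X$. For a point we get a map
$\psi=\Psi_{\pt}\colon\Sl\to C(BT)$, which satisfies
$p_*f=\psi(1\otimes\epsilon)$.

\begin{proposition}\label{prop-Psi}
  The map~$\Psi_X$ is a quasi-isomorphism of coalgebras, where $\at C(X)$
  has the componentwise diagonal.
  It is also a morphism of comodules with respect to~$\psi$.
\end{proposition}

\begin{proof}
  The two maps defining~$\Psi_X$ are quasi-isomorphisms
  by Propositions \ref{prop-f}~and~\ref{moore}.
  The diagonal of~$C(X)$ being equivariant,
  $\at C(X)$ is a quotient coalgebra of~$\K\otimes C(X)$.
  On the latter, $\Psi_X$ is the composition~$q_*\nabla(f\otimes1)$
  of morphisms of coalgebras. This proves the first claim.
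  The comodule structures on $\at C(X)$~and~$C(\st X)$ come from
  the coalgebra maps to $\Sl$~and~$C(BT)$ induced by~$X\to\pt$.
  The second claim therefore follows from the first by naturality.
\end{proof}

\subsection{The twisting cochain}\label{section-t}

Any twisting cochain~$t\colon C(BT)\to\Ll$ turns the chains on a space
over~$BT$ into a weak $\Sl$-comodule.
The one used in~\cite{F03} is defined as follows.
On the classifying space of the $i$-th circle choose a $2$-cocycle
whose pull back to the total space is~$d\chi$ for a $1$-cochain~$\chi$
with~$\chi(e_0\ell_i)=1$. Let $\xi'_i$ be its pull back to~$BT$, and put
\[
  \xi'_\pi=\xi'_i\cup_1\xi'_{\pi\setminus\{i\}}
  \quad\text{for $|\pi|>1$ and $i=\max\pi$,}
  \qquad
  t(c)=\sum_{\pi\ne\emptyset}\xi'_\pi(c)\,x_\pi.
\]
This is the \term{Gugenheim--May twisting cochain} \cite[Example~2.2]{GM}.
The first part of the next result makes our construction independent of it.
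The second part shows that it is nevertheless an admissible choice.

\begin{proposition}\label{prop-t}
  \leavevmode
  \begin{enumerate}
  \item There is a twisting cochain~$t\colon C(BT)\to\Ll$ with~$t\psi=u$.
  \item The Gugenheim--May twisting cochain satisfies~$t\psi=u$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) By Proposition~\ref{prop-Psi} and Lemma~\ref{whitehead} for~$r=0$,
  the map~$\psi$ is a homotopy equivalence of complexes.
  So $\psi^*\colon\Hom(C(BT),\Ll_k)\to\Hom(\Sl,\Ll_k)$ is a quasi-isomorphism
  for each~$k$. The target has zero differential.
  Hence $\psi^*$ is surjective on cycles, and its kernel is acyclic.
  Choose a cycle~$t_1$ with values in~$\Ll_1$ and~$t_1\psi=u$.
  For~$k=2,\dots,r$ we construct maps~$t_k\colon C_{k+1}(BT)\to\Ll_k$ with
  \[
    t_k\psi=0
    \qquad\text{and}\qquad
    d(t_k)=-\sum_{i+j=k}t_i\cup t_j.
  \]
  By induction, the sum on the right is a cycle, since the triple products
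  in its differential cancel. It lies in the kernel of~$\psi^*$
  because $\psi$ is comultiplicative and~$u\cup u=0$.
  Thus $t_k$ exists, and we take~$t=t_1+\dots+t_r$.

  (2) The cochain~$\xi'_\pi$ has degree~$|\pi|+1$.
  It vanishes on~$BT_\sigma$ unless~$\pi\subset\sigma$,
  because $\xi'_i$ vanishes there for~$i\notin\sigma$
  and $\cup_1$ is natural and bilinear.
  By~\eqref{def-f}, the chain~$\psi(y^{[\alpha]})$ lies in~$BT_\sigma$
  for~$\sigma=\{i:\alpha_i>0\}$.
  So if $\xi'_\pi$ does not vanish on it, then
  \[
    |\pi|+1=2|\alpha|\ge2|\sigma|\ge2|\pi|.
  \]
  This forces $\pi=\{i\}$ and~$\alpha=e_i$ for some~$i$. In this case
  $\xi'_i(p_*b_i)=\chi(db_i)=1$.
\end{proof}

From now on $t$ is any twisting cochain with~$t\psi=u$.

\subsection{The second natural transformation}

We regard $C(ET)$ as a left $C(BT)$-comodule.

\begin{proposition}\label{prop-phi}
  There is a $\Ll$-linear map~$\phi\colon C(ET)\to\Ll$ of degree~$0$
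  that sends every vertex to~$1$ and satisfies $d(\phi)+t\cup\phi=0$.
\end{proposition}

\begin{proof}
  The coaction on~$C(ET)$ is $\Ll$-linear because $T$ acts trivially on~$BT$.
  Therefore $g\mapsto d(g)+t\cup g$ is a differential on the graded
  module of $\Ll$-linear maps~$C(ET)\to\Ll$.
  Call this complex~$\Hom^t_{\Ll}(C(ET),\Ll)$, and define
  $\Hom^u_{\Ll}(\K,\Ll)$ likewise from the left $\Sl$-comodule~$\K$.
  Since $f$ is a morphism of coalgebras and $tp_*f=u(1\otimes\epsilon)$,
  composition with~$f$ is a chain map
  \[
    f^*\colon\Hom^t_{\Ll}(C(ET),\Ll)\to\Hom^u_{\Ll}(\K,\Ll).
  \]
  Filter both sides by the maps with values in the ideal~$\Ll_{\ge k}$.
  This filtration is finite, and the twisting terms raise~$k$.
  As $C(ET)$~and~$\K$ are quasi-free, the subquotients are the
  untwisted complexes~$\Hom_{\Ll}(-,\Ll_{\ge k}/\Ll_{>k})$.
  On them $f^*$ is a homotopy equivalence by Proposition~\ref{prop-f}.
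  Hence $f^*$ is a quasi-isomorphism.

  The projection~$\phi_0=\epsilon\otimes1\colon\K\to\Ll$ is a cycle,
  for both $\phi_0d$~and~$u\cup\phi_0$ send $s\otimes a$ to~$u(s)\,a$.
  So there is a cycle~$\phi$ such that $\phi f-\phi_0$ is a boundary.
  Boundaries vanish on~$1\in\K$, whence~$\phi(e_0)=1$.
  For an edge~$e$, the element~$\phi(de)=(t\cup\phi)(e)$
  lies in~$\Ll_0\cap\Ll_{\ge1}=0$.
  Since $ET$ is connected, $\phi$ is equal to~$1$ on all vertices.
\end{proof}

Fix any such~$\phi$. For a space~$Y$ over~$BT$, let
\[
  \rho\colon C(\sh Y)\to C(Y)\otimes C(ET)
\]
be the diagonal of~$C(\sh Y)$ followed by the projections
to $Y$~and~$ET$, and set
\[
  \Phi_Y=(1\otimes\phi)\,\rho\colon C(\sh Y)\to C(Y)\otimes_t\Ll=\ah C(Y).
\]
This is natural in~$Y$.

\begin{lemma}\label{lem-Phi}
  The map~$\Phi_Y$ is a morphism of right $\Ll$-modules.
\end{lemma}

\begin{proof}
  The chain map~$\rho$ is $\Ll$-linear because $T$ acts trivially on~$Y$.
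  Hence $\Phi_Y$ is $\Ll$-linear, too.
  The diagonal is coassociative, and the two maps~$\sh Y\to BT$ agree.
  This gives $(\Delta\otimes1)\rho=(1\otimes\Delta)\rho$
  for the coactions of~$C(BT)$ on $C(Y)$~and~$C(ET)$, and therefore
  \[
    d_t\Phi_Y-\Phi_Yd=\bigl(1\otimes(d(\phi)+t\cup\phi)\bigr)\rho=0.
    \qedhere
  \]
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
  Let $R$ be any commutative ring, and let $t\colon C(BT)\to\Ll$ be
  the Gugenheim--May twisting cochain or any other one with~$t\psi=u$.
  \begin{enumerate}
  \item For every $T$-space~$X$, the natural map
    $\Psi_X\colon\at C(X)\to C(\st X)$ is a quasi-isomorphism of coalgebras
    and a strict morphism of weak $\Sl$-comodules.
  \item For every space~$Y$ over~$BT$, the natural map
    $\Phi_Y\colon C(\sh Y)\to\ah C(Y)$ is a quasi-isomorphism of $\Ll$-modules.
  \end{enumerate}
\end{theorem}

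\begin{proof}
  Part~(1) follows from Proposition~\ref{prop-Psi} and the criterion
  for strictness in Section~\ref{twisting}.

  For part~(2) it remains to show that $\Phi_Y$ is a quasi-isomorphism.
  Let $P=\sh Y$. By naturality, $\Phi_Y$ maps $C(P^n)$ to~$\ah C(Y^n)$.
  It thus induces $\Ll$-linear chain maps
  \[
    \Phi_n\colon C(P^n,P^{n-1})\to C_n(Y)\otimes\Ll,
  \]
  where the target has zero differential because $t$ vanishes on vertices.
  The only term of~$\rho(\tilde z)$ that survives in this quotient
  is $z$ tensored with a vertex of~$ET$. Hence $\Phi_n(\tilde z)=z\otimes1$.
  By $\Ll$-linearity, $\Phi_n$ is left inverse to the quasi-isomorphism~$j$
  of Lemma~\ref{cells}, and so it is itself a quasi-isomorphism.
  The five lemma and passage to the direct limit complete the proof.
\end{proof}

\subsection{Comparison with the original formulation}

Nothing above depends on the next two remarks.
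They show that Theorem~\ref{main} contains the statement of~\cite{F03}
in its original form.

The first concerns the maps.
For~$r=1$, the map~$f$ of~\cite{F03} is the $\Ll$-linear map given by
$f(1)=e_0$ and $f(y^{[k+1]}\otimes1)=Sf(y^{[k]}\otimes x)$.
Here $S$ appends the coordinate~$1$ to a simplex of~$ET$, up to sign;
it satisfies $SS=0$ and, in positive degrees, $dS+Sd=1$.
The simplices with last coordinate~$1$ are closed under degeneracies
and products. So $c=b^{k+1}/(k+1)!$ lies in the image of~$S$,
which implies~$c=S\,dc$. This is the same recursion.
For~$r>1$ both definitions take shuffle products.
Hence our~$\Psi$ is Franz's.
His map~$\phi$ has the properties listed in Proposition~\ref{prop-phi},
and Theorem~\ref{main} holds for every such map.

The second concerns sides.
In~\cite{F03}, $\sh Y$ is made a left $T$-space through the group inversion,
so that $x_i\cdot c=(-1)^{|c|}\,c\,\ell_i^{-1}$ on chains,
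and $\ah M$ is made a left $\Ll$-module by~$x_i\cdot m=-(-1)^{|m|}\,m\,x_i$.
To obtain a map~$\Phi$ that is linear for these actions, apply part~(2)
of the theorem to the loops~$\ell_i^{-1}$ and the corresponding
generators~$-x_i$ of~$\Ll=H(T)$.
Proposition~\ref{prop-t}\,(2) remains valid for the same~$t$:
the degree count is unchanged, and $\chi(e_0\ell_i^{-1})=-1$
because $\chi$ restricts to a cocycle on the fibre.

\section{Cohomology}\label{cohomology}

For a $T$-space~$X$, let $\Ll$ act on~$C^*(X)$ by
$(x_i\cdot\gamma)(c)=-(-1)^{|\gamma|}\,\gamma(x_i\cdot c)$.
Since $\Sl$ is free of finite rank in each degree, the dual of the
coalgebra~$\at C(X)$ is the algebra~$\Sl^*\otimes C^*(X)$ with
\begin{align*}
  d(\sigma\otimes\gamma)
    &=\sigma\otimes d\gamma+\sum_{i=1}^r\xi_i\sigma\otimes x_i\cdot\gamma,\\
  (\sigma\otimes\gamma)(\sigma'\otimes\gamma')
    &=\sigma\sigma'\otimes\gamma\cup\gamma'.
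\end{align*}

\begin{theorem}\label{cartan}
  The map~$\Psi_X^*\colon C^*(ET\times_T X)\to\Sl^*\otimes C^*(X)$
  is a natural quasi-isomorphism of algebras.
  In cohomology it is linear over~$H^*(BT)=\Sl^*$.
\end{theorem}

\begin{proof}
  The map~$\Psi_X$ is a quasi-isomorphism between bounded below complexes
  of free $R$-modules, hence a homotopy equivalence. So is its dual,
  which is multiplicative because $\Psi_X$ is a morphism of coalgebras.
  Linearity follows from naturality for the map~$X\to\pt$.
\end{proof}

For the same reason, $\Phi_Y^*\colon C^*(Y)\otimes\Ll^*\to C^*(\sh Y)$
is a quasi-isomorphism of $\Ll$-modules,
where the source carries the differential dual to~$d_t$.

\end{document}
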